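\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Conditional principles at the discrepancy scale]{Deviation bounds and conditional principles at the discrepancy scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a non asymptotic lower bound in Sanov's theorem for balls whose radius is given by the combinatorial discrepancy of the test functions. This radius can be far below the fluctuations of the empirical measure. The Gibbs conditioning principle follows for thin convex sets whose enlargement dominates this radius. For the Kolmogorov distance the resulting condition, $n\ep_n\to\infty$, is necessary and sufficient. We give applications to multivariate distribution functions and to Schr\"odinger bridges.
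\end{abstract}
\maketitle

\section{\bf Introduction}

Let $X_1,X_2,\dots$ be independent with law $\alpha$, and let $L_n=\frac1n\sum_{i\le n}\delta_{X_i}$. For a convex set $C$ of probability measures, the Gibbs conditioning principle predicts that, given $L_n\in C$, the variables $X_1,\dots,X_k$ become independent, with the law $\alpha^*$ that minimizes the relative entropy $H(\cdot\mid\alpha)$ on $C$. If $C$ is thin, the event $L_n\in C$ is negligible, and one conditions on an $\ep_n$-enlargement $C_n$ instead. How fast may $\ep_n$ go to $0$?

The main theorem of Cattiaux and Gozlan \cite[Theorem 2.7]{CG} gives the principle under the hypothesis
\begin{equation}\label{hyp}
\liminf_{n\to\infty}\frac1n\log\alpha^{\otimes n}(L_n\in C_n)\ge-H(C\mid\alpha).
\end{equation}
They verify it, for instance, on a compact $q$-dimensional manifold for $\ep_n=n^{-a}$ with $a<1/(q+2)$. Their Corollary 4.2, combined with sharp rates for empirical measures \cite{AKT,FG}, lowers $\ep_n$ to the typical distance between $L_n$ and its mean. That distance is at least of order $n^{-1/2}$ outside trivial cases, and they go below it only for a single real constraint. Other refinements concern the block length $k$ \cite{DZ,DK}, or fixed sets given by infinitely many constraints \cite{CCR}.

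We replace \eqref{hyp} by a deterministic condition. Let distances be measured by a bounded class $\F$ of test functions, and let $m\rho_m$ be its combinatorial discrepancy on $m$ points. We prove that, for all $\alpha$, $\nu$ and $m\le n$,
$$\alpha^{\otimes n}\big(\|L_n-\nu\|\le K\rho_m\big)\ge\exp\big(-nH(\nu\mid\alpha)-K(1+m^2/n)\big),$$
with a universal constant $K$. The Gibbs principle then holds for every $\alpha$ and every closed convex $C$ of finite entropy as soon as $\ep_n/\rho_n\to\infty$.

For the Kolmogorov distance, both this condition and the term $m^2/n$ are optimal. For any class, the conditioning event can be negligible when $\ep_n$ is below the worst error $e_n$ of $n$-point approximation. We show that $\rho_n$ and $e_n$ have the same order when $e_n\asymp n^{-\gamma}$ with $\gamma<1$. In general we only show that they agree up to a factor $\log n$, and we do not know whether this factor can be removed. Unbounded test functions and the super-thin sets of \cite{CG} are not treated here.

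The closest results that we know come from discrepancy theory. For distribution functions, it is shown in \cite{DFGR,BS,SV1,SV2} that deleting or moving a few points of a random sample makes it very regular; see Subsection \ref{boxes}. Akbas and Sra \cite{AS} construct roundings with exact marginals and small relative entropy for matrices, under trace and variance conditions. Our main tool is a rounding theorem of this kind in an arbitrary norm, which assumes only a discrepancy bound. It strengthens the rounding lemma of Lov\'asz, Spencer and Vesztergombi \cite{LSV}.

Section \ref{general} states the general results and reduces them to the rounding theorem, which is proved in Section \ref{rounding}. Section \ref{sharp} deals with sharpness, and Section \ref{examples} contains the examples.

\section{\bf Notation and the general results.}\label{general}

Let $E$ be a Polish space and $M_1(E)$ the set of its probability measures. We write $\mu f=\int f\,d\mu$ and $H(A\mid\alpha)=\inf_{\nu\in A}H(\nu\mid\alpha)$.

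Fix a countable class $\F$ of Borel functions from $E$ to $[-1,1]$ that contains the constant $1$. Put $\|\mu\|=\sup_{f\in\F}|\mu f|$ and
$$C^\eta=\Big\{\nu\in M_1(E):\inf_{\mu\in C}\|\nu-\mu\|\le\eta\Big\}.$$
A set is \emph{$\F$-closed} if it is closed for the topology generated by the maps $\nu\mapsto\nu f$, $f\in\F$. The discrepancy of $\F$ is
\begin{equation}\label{disc}
\Delta_m=\sup_{j\le m}\ \sup_{x_1,\dots,x_j\in E}\ \min_{\epsilon\in\{-1,1\}^j}\Big\|\sum_{i\le j}\epsilon_i\delta_{x_i}\Big\|,\qquad\rho_m=\frac{\Delta_m}m.
\end{equation}
We denote by $\alpha^n_{C_n,k}$ the law of $(X_1,\dots,X_k)$ given $L_n\in C_n$. This event is always assumed to be measurable.

We use the following result of Csisz\'ar \cite{Cs75}. If $A$ is convex, closed in total variation, and $H(A\mid\alpha)<\infty$, then $H(\cdot\mid\alpha)$ has a unique minimizer $\beta$ on $A$, called the $I$-projection, and
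\begin{equation}\label{pyth}
H(\nu\mid\alpha)\ge H(\nu\mid\beta)+H(\beta\mid\alpha)\qquad(\nu\in A).
\end{equation}

Let $\widehat C_\eta$ be the set of those $\nu\in M_1(E)$ such that $\nu g\le\sup_{\mu\in C}\mu g+\eta$ for all $g$ in the convex hull of $\F\cup(-\F)$. It is convex, closed in total variation, and contains $C^\eta$. Put $\delta(\eta)=H(C\mid\alpha)-H(\widehat C_\eta\mid\alpha)$. Our main result is the following.

\begin{theorem}\label{main}
There is a universal constant $K$ with the following property. Let $C$ be convex and $\F$-closed with $H(C\mid\alpha)<\infty$, and let $\alpha^*$ be the $I$-projection of $\alpha$ on $C$. Let $C_n$ be any sets such that
$$\{\nu:\|\nu-\alpha^*\|\le\ep_n\}\subseteq C_n\subseteq C^{\eta_n},\qquad 0<\eta_n\to0.$$
If $\ep_n\ge K\rho_{m_n}$ with $1\le m_n\le n$, then $\alpha^n_{C_n,k}$ is well defined, and for all $k\le n$,
$$\|\alpha^n_{C_n,k}-\alpha^{*\otimes k}\|_{TV}\le4\sqrt{k\Big(\delta(\eta_n)+\frac Kn+\frac{Km_n^2}{n^2}\Big)}.$$
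Moreover $\delta(\eta)\to0$ as $\eta\to0$. Hence, for each $k$, $\alpha^n_{C_n,k}\to\alpha^{*\otimes k}$ in total variation if $m_n=o(n)$. In particular this convergence holds whenever $\ep_n/\rho_n\to\infty$.
\end{theorem}

The main case is $C_n=C^{\ep_n}$, but the sets $C_n$ need not be convex, closed or decreasing. The theorem rests on the following deviation bound.

\begin{theorem}\label{dev}
There is a universal constant $K$ such that, for all $\alpha,\nu\in M_1(E)$ and all $1\le m\le n$,
$$\alpha^{\otimes n}\big(\|L_n-\nu\|\le K\rho_m\big)\ge\exp\Big(-nH(\nu\mid\alpha)-K\Big(1+\frac{m^2}n\Big)\Big).$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
This step follows the entropy argument of \cite{Cs84,CG}. Let $\beta_\eta$ be the $I$-projection of $\alpha$ on $\widehat C_\eta$. Since $C$ is convex and $\F$-closed, separation in finite dimension gives $\bigcap_{\eta>0}\widehat C_\eta=C$. For $\eta'<\eta$, \eqref{pyth} yields $H(\beta_{\eta'}\mid\beta_\eta)\le\delta(\eta)-\delta(\eta')$. By Pinsker's inequality, $\beta_\eta$ converges in total variation as $\eta\to0$, and its limit belongs to $C$. Lower semicontinuity of the entropy now gives $\delta(\eta)\to0$.

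Write $\eta=\eta_n$, $\beta=\beta_\eta$ and $b=K(1+m_n^2/n)$. By Theorem \ref{dev} with $\nu=\alpha^*$, the law $Q=\alpha^n_{C_n,n}$ is well defined and
$$H(Q\mid\alpha^{\otimes n})=-\log\alpha^{\otimes n}(L_n\in C_n)\le nH(C\mid\alpha)+b.$$
The one-dimensional marginal $\bar\nu=\E_QL_n$ of $Q$ belongs to $\widehat C_\eta$. For every $\mu\in M_1(E)$ we have $H(Q\mid\mu^{\otimes n})=H(Q\mid\bar\nu^{\otimes n})+nH(\bar\nu\mid\mu)$. Take $\mu=\alpha$ and $\mu=\beta$, and apply \eqref{pyth} to $\bar\nu$. This gives $H(Q\mid\beta^{\otimes n})\le n\delta(\eta)+b$. By superadditivity over $\lfloor n/k\rfloor$ blocks,
$$H(\alpha^n_{C_n,k}\mid\beta^{\otimes k})\le2k\big(\delta(\eta)+b/n\big).$$
Also $H(\alpha^{*\otimes k}\mid\beta^{\otimes k})\le k\delta(\eta)$ by \eqref{pyth}. Pinsker's inequality, used twice, gives the stated bound.

Finally, if $\ep_n/\rho_n\to\infty$, take $m_n=\lceil K\Delta_n/\ep_n\rceil=o(n)$. For large $n$ we have $K\rho_{m_n}\le K\Delta_n/m_n\le\ep_n$.
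\end{proof}

\begin{remark}
The condition can be localized. Let $A_n$ be closed sets with $\alpha^*(A_n)\to1$, and define $\rho_m(A_n)$ by restricting the points in \eqref{disc} to $A_n$. The convergence still holds if $\ep_n\ge K\rho_{m_n}(A_n)+2\alpha^*(A_n^c)$ with $m_n=o(n)$. Indeed, apply Theorem \ref{dev} on $A_n$ to $\alpha(\cdot\mid A_n)$ and $\nu_n=\alpha^*(\cdot\mid A_n)$. Since $H(\nu_n\mid\alpha)\to H(\alpha^*\mid\alpha)$, the proof above goes through with some $b=o(n)$. Unlike \cite[Theorem 4.8]{CG}, this needs neither a rate for $\alpha^*(A_n)$ nor regularity of $d\alpha^*/d\alpha$.
\end{remark}

We now state the rounding theorem. For $p\in[0,1]^N$, let $P_p$ be the product measure on $\{0,1\}^N$ with mean $p$, and put $\sigma(p)=2\sum_ip_i(1-p_i)$. If $Q$ is a law on $\{0,1\}^N$ with mean $p$, then
\begin{equation}\label{chain}
H(Q\mid P_{p'})=H(Q\mid P_p)+H(P_p\mid P_{p'})\qquad(p'\in[0,1]^N).
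\end{equation}
Let $V$ be a subset of a finite dimensional normed space, and consider the condition
\begin{itemize}
\item[(S$_m$)] for all $j\le m$ and $v_1,\dots,v_j\in V$, there are signs $c_i=\pm1$ with $\|\sum_ic_iv_i\|\le1$.
\end{itemize}

\begin{theorem}\label{round}
There is a universal constant $K_0$ with the following property. Assume {\rm(S$_m$)}. Let $v_1,\dots,v_N\in V$, $p\in[0,1]^N$ and $s\ge\max(m,\sigma(p))$. Then there is a law $Q$ on $\{0,1\}^N$ with mean $p$ such that
$$\Big\|\sum_i(x_i-p_i)v_i\Big\|\le K_0\frac sm\quad Q\text{-a.s.},\qquad H(Q\mid P_p)\le K_0\Big(1+\frac{m^2}s\Big).$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{dev}]
We take $K=4K_0$ and assume $H(\nu\mid\alpha)<\infty$. The event in the statement is the decreasing limit of the events defined, with the same radius, by finite subclasses of $\F$. So we may assume that $\F$ is finite. Given $\tau>0$, choose a Borel map $\pi:E\to E$ with finite range such that $|f\circ\pi-f|\le\tau$ for all $f\in\F$. Taking images by $\pi$ decreases the relative entropy and changes $\|L_n-\nu\|$ by at most $2\tau$. Letting $\tau\to0$, we see that we may also assume that $E$ is finite.

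Let $M\ge n$. To each index $(y,l)\in E\times\{1,\dots,M\}$ attach the vector $(f(y)/\Delta_m)_{f\in\F}$ of $\ell_\infty(\F)$, and the numbers $p_{y,l}=n\nu(y)/M$ and $p'_{y,l}=n\alpha(y)/M$. Then (S$_m$) holds and $\sigma(p)\le2n$. Put
$$\Pi=\sum_{y,l}x_{y,l}\delta_y,\qquad r=2K_0n\rho_m.$$
Theorem \ref{round} with $s=2n$ gives a law $Q$ carried by $A=\{\|\Pi-n\nu\|\le r\}$. By \eqref{chain},
$$-\log P_{p'}(A)\le H(Q\mid P_{p'})\le K_0(1+m^2/n)+H(P_p\mid P_{p'}).$$

Let $M\to\infty$. The last term tends to $nH(\nu\mid\alpha)$. Under $P_{p'}$, $\Pi$ converges in law to a Poisson process with intensity $n\alpha$. Since $1\in\F$, the event $A$ involves finitely many values of $\Pi$, so the bound passes to the limit. Realize the limit as $\Pi=\sum_{i\le N'}\delta_{X_i}$, where $N'$ is an independent Poisson variable with mean $n$. On $A$ we have $\|nL_n-\Pi\|\le|N'-n|\le r$. Hence $\|L_n-\nu\|\le2r/n=K\rho_m$ on $A$.
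\end{proof}

\section{\bf Rounding with small relative entropy.}\label{rounding}

We prove Theorem \ref{round} by replacing $p$ with a random vector that has the same mean and a smaller $\sigma$, and iterating. Most steps only need a weak form of (S$_m$):
\begin{itemize}
\item[(W$_m$)] for all $j\le m$ and $v_1,\dots,v_j\in V$, there are reals $c_i$ with $|c_i|\ge1$ and $\|\sum_ic_iv_i\|\le1$.
\end{itemize}
In this section, $f$ denotes a linear form and $\|f\|$ its dual norm.

\subsection{\bf Reweighting a random signed sum.}

Let $\mathcal T$ be a class of real functions. A set $I$ is \emph{$t$-shattered} by $\mathcal T$ if there is $h:I\to\R$ such that, for each $I'\subseteq I$, some $g\in\mathcal T$ satisfies $g\ge h+t$ on $I'$ and $g\le h$ on $I\setminus I'$. Let $\mathrm{vc}(\mathcal T,t)$ be the largest size of such a set. Let $D(\mathcal T,t)$ be the logarithm of the largest size of a subset of $\mathcal T$ that is $t$-separated in $L^2(\mu)$ for some finitely supported probability $\mu$.

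\begin{theorem}[Rudelson and Vershynin {\cite[Theorem 1.3]{RV}}]\label{RV}
There are universal constants $a_1,a_2>0$ such that, if $\mathrm{vc}(\mathcal T,4t)\le\frac12\mathrm{vc}(\mathcal T,t)$ for all $t>0$, then $D(\mathcal T,t)\le a_1\mathrm{vc}(\mathcal T,a_2t)$ for all $t>0$.
\end{theorem}

\begin{lemma}\label{ent}
Assume {\rm(W$_m$)}. Let $v_1,\dots,v_k\in V$, and view $\mathcal T_a=\{(f(v_i))_{i\le k}:\|f\|\le a\}$ as a class of functions on $\{1,\dots,k\}$. There is a universal constant $K_1$ such that $D(\mathcal T_a,\tau)\le K_1a/\tau$ whenever $\tau\ge K_1a/m$.
\end{lemma}

\begin{proof}
We may take $a=1$. Suppose that $j\le m$ indices are $t$-shattered, and let $c_i$ be the coefficients given by (W$_m$) for these indices. Let $f^+$ and $f^-$ correspond to $I'=\{c_i>0\}$ and $I'=\{c_i<0\}$. Then
$$jt\le\sum_ic_i(f^+-f^-)(v_i)\le2.$$
If $t>2/m$, no set of size $m$ is therefore shattered, and $\mathrm{vc}(\mathcal T_1,t)\le2/t$.

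We enlarge the class to obtain the regularity required in Theorem \ref{RV}. Put $\beta(t)=\lfloor2/t\rfloor$ for $t>2/m$, and $\beta(t)=k\lfloor2/t\rfloor$ for $t\le2/m$. Then $\mathrm{vc}(\mathcal T_1,t)\le\beta(t)$ and $\beta(4t)\le\beta(t)/4$ for all $t>0$. Since $\beta$ is integer valued, non increasing and left continuous, there are numbers $\lambda_j>0$ with $\#\{j:\lambda_j\ge t\}=\beta(t)$. Consider the class $\mathcal T=\mathcal T_1\times\prod_j[0,\lambda_j]$ on the disjoint union of the two index sets. It satisfies $\beta(t)\le\mathrm{vc}(\mathcal T,t)\le2\beta(t)$, so Theorem \ref{RV} applies. When $a_2\tau>2/m$ we obtain $D(\mathcal T_1,\tau)\le D(\mathcal T,\tau)\le4a_1/(a_2\tau)$.
\end{proof}

From now on $\theta=2^{-12}$ and $w_0=1-\theta$. The next lemma projects a random point on a convex set, an idea used for partial colorings by Rothvoss \cite{Ro}. Its dual form is an offset Rademacher process in the sense of \cite{LRS}.

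\begin{lemma}\label{weights}
Assume {\rm(W$_m$)}. Let $v_1,\dots,v_k\in V$ and $t\ge4K_1k/m$. For independent uniform signs $\epsilon_i$, put
$$\phi(\epsilon)=\min\Big\{\sum_i(w_i-w_0)^2:\ w\in[0,1]^k,\ \Big\|\sum_iw_i\epsilon_iv_i\Big\|\le t\Big\}.$$
Then $\E\phi\le Ak/t^2$ for a universal constant $A$.
\end{lemma}

\begin{proof}
Below, $A$ is universal and may change from line to line. By the minimax theorem,
$$\phi(\epsilon)=\sup_f\Big\{\sum_i\chi(\epsilon_if(v_i))-t\|f\|\Big\},\qquad\chi(y)=\min_{0\le w\le1}\{wy+(w-w_0)^2\}.$$
Let $\psi(y)$ be the nearest point to $y$ in $[-2w_0,2w_0]$. The function $\chi$ is non decreasing, and constant on $[2w_0,\infty)$, so $\chi\le\chi\circ\psi$. Choose $w=w_0-y/2$ for $0\le y\le2w_0$, and $w=w_0-\theta y/2$ for $-2w_0\le y\le0$. This shows that $\chi\le w_0\psi-\theta\psi^2/4$. Put
$$u(f)=\big(\psi(f(v_i))\big)_{i\le k},\qquad\Lambda(f)=\tfrac\theta4|u(f)|_2^2+t\|f\|.$$
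Since $\psi$ is odd, $\phi(\epsilon)\le\sup_f\{|\langle\epsilon,u(f)\rangle|-\Lambda(f)\}$. Let
$$U_z=\{u(f):\Lambda(f)\le z\},\qquad Z_z=\sup_{u\in U_z}|\langle\epsilon,u\rangle|,\qquad b=k/t^2.$$
Sorting the forms $f$ by the dyadic size of $\Lambda(f)$ gives
\begin{equation}\label{peel}
\phi\le Z_b+\sum_{j\ge1}\big(Z_{2^jb}-2^{j-1}b\big)_+.
\end{equation}

Fix $z>0$ and equip $\R^k$ with the norm $k^{-1/2}|\cdot|_2$. The set $U_z$ lies in the ball of radius $d=2\sqrt{z/(\theta k)}$, and it is a $1$-Lipschitz image of a subset of $\mathcal T_{z/t}$. Put $\tau_0=K_1z/(tm)$. Let $U'$ be a maximal $\tau_0$-separated subset of $U_z$ containing $0$, and let $Z'=\max_{u\in U'}|\langle\epsilon,u\rangle|$. Then
$$Z_z\le Z'+k\tau_0\le Z'+z/4.$$
By Lemma \ref{ent}, a $\tau$-separated subset of $U'$ has at most $\exp(K_1z/(t\tau))$ elements. This holds for every $\tau>0$, because for $\tau<\tau_0$ we can use the bound on $|U'|$. Dudley's entropy bound and the Kahane--Khintchine inequality \cite{LT} give
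$$(\E Z'^8)^{1/8}\le A\sqrt k\int_0^d\sqrt{\frac z{t\tau}}\,d\tau\le Az^{3/4}b^{1/4}.$$
It follows that $\E Z_b\le Ab$, and that
$$\E(Z_z-z/2)_+\le(4/z)^7\,\E Z'^8\le Ab^2/z.$$
Inserting these bounds in \eqref{peel} gives $\E\phi\le Ab$.
\end{proof}

\subsection{\bf Three rounding steps.}

Given vectors $v_1,\dots,v_N$, write $Tx=\sum_ix_iv_i$. We denote by $\RR(s;r,\ell,h)$ the following statement:
\begin{quote}
for all $N$, all $v_1,\dots,v_N\in V$ and all $p\in[0,1]^N$ with $\sigma(p)\le s$, there is a law $Q$ on $\{0,1\}^N$ with mean $p$ and $H(Q\mid P_p)\le h$, such that $\|T(x-p)\|\le r$ and $|x-p|_1\le\ell$ almost surely.
\end{quote}

\begin{lemma}\label{end}
If $\|v\|\le1$ on $V$, in particular under {\rm(W$_m$)}, then $\RR(1;2,2,2)$ holds.
\end{lemma}

\begin{proof}
Let $a\in\{0,1\}^N$ be a vertex nearest to $p$, and $\pi_i=|p_i-a_i|\le1/2$. Then $\sum_i\pi_i\le\sigma(p)\le1$. Starting from $a$, flip only the coordinate $i$ with probability $\pi_i$, and flip nothing with the remaining probability. The resulting law has mean $p$, and $\|T(x-p)\|\le|x-p|_1\le2$. Its density with respect to $P_p$ is at most $\prod_i(1-\pi_i)^{-1}\le4^{\sum\pi_i}\le4$.
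\end{proof}

The next lemma is the main step.

\begin{lemma}\label{reduce}
There is a universal constant $K_2\ge3$ with the following property. Assume {\rm(W$_m$)}, and let $s\ge1$ and $t\ge K_2\max(1,s/m)$. Then
$$\RR(s/8;r,\ell,h)\ \Longrightarrow\ \RR\Big(s;\ r+t,\ \ell+K_2s,\ h+K_2\Big(\frac s{t^2}+\frac1s\Big)\Big).$$
\end{lemma}

\begin{proof}
Let $\sigma(p)\le s$, and let $\xi,\xi'$ be independent with law $P_p$.

\emph{Step 1: the weights.} Put $S=\{i:\xi_i\ne\xi'_i\}$ and $k=|S|$. Then $k$ is a sum of independent Bernoulli variables, and $\E k=\sigma(p)\le s$. Hence
$$\E[k\one_{k>64s}]\le e^{-64s}\,\E[ke^k]\le e^{-64s}\,es\,e^{(e-1)s}\le se^{-61s}.$$
Given $S$, the differences $\epsilon_i=\xi_i-\xi'_i$, $i\in S$, are independent uniform signs. If $k\le64s$, let $w=w(\xi,\xi')\in[0,1]^S$ be the unique minimizer in Lemma \ref{weights} for these signs. Otherwise let $w=0$. In both cases $w(\xi,\xi')=w(\xi',\xi)$. Put $\phi=\sum_{i\in S}(w_i-w_0)^2$. If $K_2$ is large enough, Lemma \ref{weights} applies and gives
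\begin{equation}\label{Ephi}
\E\phi\le As/t^2+se^{-61s}\le2^{-42}s.
\end{equation}

Let $\gamma=2^{-18}$ and $G=\{x:\E\phi(x,\xi')\le\gamma s\}$. By Markov's inequality,
\begin{equation}\label{PG}
P_p(G^c)\le\frac{\E\phi}{\gamma s}\le\frac\gamma{64}.
\end{equation}
For $x\in G$, put $\tilde w=w(x,\xi')\one_G(\xi')$ and $\tilde\phi=\sum_{i\in S}(\tilde w_i-w_0)^2$. Considering the cases $k\le64s$ and $k>64s$ separately, we get
\begin{equation}\label{tilde}
\tilde\phi\le\phi+64s\one_{G^c}(\xi'),\qquad\sum_{i\in S}(1-\tilde w_i)\le128\theta s+\tilde\phi/\theta.
\end{equation}
For the second inequality, use $1-y\le2\theta+(y-w_0)^2/(4\theta)$ in the first case, and $\tilde\phi=w_0^2k$ in the second. By \eqref{PG} and \eqref{tilde}, $\E\tilde\phi(x,\xi')\le2\gamma s$ for all $x\in G$.

\emph{Step 2: the new mean.} For $x\in G$ define
$$p^x=\E\big[\xi'+\tilde w\cdot(x-\xi')\big]=p+\E\big[\tilde w\cdot(x-\xi')\big]\in[0,1]^N.$$
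The product is taken coordinatewise, and is zero outside $S$. By the choice of $w$,
$$\|T(p^x-p)\|\le t,\qquad|p^x-p|_1\le64s.$$
The vector $\one_G(\xi)\one_G(\xi')\,w\cdot(\xi-\xi')$ changes sign when $\xi$ and $\xi'$ are exchanged. Therefore $\E[p^\xi\mid\xi\in G]=p$. Finally, by \eqref{tilde},
$$\sigma(p^x)\le2|p^x-x|_1\le2\,\E\sum_{i\in S}(1-\tilde w_i)\le2(128\theta+2\gamma/\theta)s=s/8.$$
Let $Q^x$ be the law that $\RR(s/8;r,\ell,h)$ provides for $p^x$, and put $Q=\E[Q^\xi\mid\xi\in G]$. Then $Q$ has mean $p$. Almost surely under $Q$, the error in norm is at most $r+t$ and the error in $\ell_1$ is at most $\ell+64s$.

\emph{Step 3: the entropy.} Put $\kappa^x=w_0x+\theta p=\E[\xi'+w_0(x-\xi')]$. The measure $P_{\kappa^x}$ is obtained from $x$ by resampling each coordinate with probability $\theta$, so $\E P_{\kappa^\xi}=P_p$. The chain rule for relative entropy and \eqref{chain} give
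\begin{align*}
H(Q\mid P_p)&\le-\log P_p(G)+\E\big[H(Q^\xi\mid P_{\kappa^\xi})\bigm|\xi\in G\big]\\
&\le-\log P_p(G)+h+\E\big[H(P_{p^\xi}\mid P_{\kappa^\xi})\bigm|\xi\in G\big].
\end{align*}
Let $\mathrm{kl}$ denote the relative entropy between two Bernoulli laws. It is jointly convex, and $\mathrm{kl}(y\mid w_0)\le(y-w_0)^2/(\theta w_0)$. Thus, for $x\in G$,
$$H(P_{p^x}\mid P_{\kappa^x})\le\E\sum_{i\in S}\mathrm{kl}(\tilde w_i\mid w_0)\le\frac2\theta\,\E\tilde\phi(x,\xi').$$
By \eqref{PG} and \eqref{tilde}, we have $-\log P_p(G)\le2\E\phi/\gamma$ and $\E[\tilde\phi\mid\xi\in G]\le2(1+64/\gamma)\E\phi$. The first inequality in \eqref{Ephi} completes the proof, after increasing $K_2$.
\end{proof}

Iterating Lemma \ref{reduce} down to $s=1$ would lose a logarithm, because each step costs at least $K_2$ in norm. The following halving step, in the spirit of \cite{LSV}, divides the earlier errors by two. It is the only place where (S$_m$) is needed.

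\begin{lemma}\label{halve}
Under {\rm(S$_m$)},
$$\RR(2s;r,\ell,h)\ \Longrightarrow\ \RR\Big(s;\ \frac{r+1+\ell/m}2,\ \ell,\ h+\ell\Big).$$
\end{lemma}

\begin{proof}
Repeat each vector twice, and let $(x,x')$ have the law that the hypothesis provides for $(p,p)$. The set $S=\{i:x_i\ne x'_i\}$ has at most $\ell$ elements. Splitting it into groups of size at most $m$, we find $c\in\{-1,0,1\}^N$ with support $S$ and $\|Tc\|\le1+\ell/m$. Let $\zeta$ be an independent uniform sign, and put
$$y=\tfrac12(x+x'+\zeta c)\in\{0,1\}^N.$$
Then $\E y=p$ and $\|T(y-p)\|\le(r+1+\ell/m)/2$. Each $y_i$ equals $x_i$ or $x'_i$, so $|y-p|_1\le\ell$.

Compare with the kernel that chooses each $y_i$ uniformly and independently between $x_i$ and $x'_i$. That kernel maps $P_{(p,p)}$ to $P_p$, and ours has relative entropy at most $|S|\log2\le\ell$ with respect to it. The chain rule gives the entropy bound.
\end{proof}

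\begin{proof}[Proof of Theorem \ref{round}]
We first show that
\begin{equation}\label{base}
\RR(s;6K_2,3K_2s,6K_2s)\quad\text{holds for }1/4<s\le m.
\end{equation}
For $s\le1$ this follows from Lemma \ref{end}. Let $1<s\le m$, and assume \eqref{base} for $s/4$. Lemma \ref{reduce}, applied at $2s$ with $t=2K_2$, gives
$$\RR\big(2s;\ 8K_2,\ \tfrac{11}4K_2s,\ \tfrac52K_2s\big).$$
Lemma \ref{halve} then gives \eqref{base} for $s$. So \eqref{base} holds by induction.

Now let $s\ge m$. Put
$$R=s/m,\qquad s_j=8^{-j}s,\qquad t_j=2^{-j}K_2R,\qquad s_*=\max(1,s/R^3)\le m.$$
Let $J$ be the first index with $s_J\le s_*$. For $j<J$ we have $s_j>1$ and $2^j<R$, hence $t_j\ge K_2\max(1,s_j/m)$. Start from \eqref{base} at $s_*$, and apply Lemma \ref{reduce} for $j=J-1,\dots,0$. The total error in norm is at most $6K_2+2K_2R$. The total entropy is at most
$$6K_2s_*+K_2\sum_{j<J}\Big(2^{-j}\frac s{R^2}+\frac1{s_j}\Big)\le8K_2\Big(1+\frac s{R^2}\Big).$$
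Since $s/R^2=m^2/s$, we may take $K_0=8K_2$.
\end{proof}

\section{\bf Sharpness.}\label{sharp}

\subsection{\bf The radius.}

The worst error of $n$-point approximation is
$$e_n=\sup_\nu\ \min_{x_1,\dots,x_n\in\operatorname{supp}\nu}\Big\|\frac1n\sum_i\delta_{x_i}-\nu\Big\|,$$
where $\nu$ runs over the finitely supported probability measures. If $\ep<e_n$, then $\alpha^{\otimes n}(\|L_n-\alpha\|\le\ep)=0$ for some $\alpha$. So no bound valid for all $\alpha$ can use a radius smaller than $e_n$.

\begin{proposition}\label{radius}
For a universal constant $A$,
$$e_n\le K\rho_n,\qquad\rho_n\le A\log(2n)\,(e_n+1/n).$$
If $e_j\le Bj^{-\gamma}$ for all $j$, where $B\ge1$ and $0\le\gamma<1$, then $\rho_n\le A_\gamma Bn^{-\gamma}$, with $A_\gamma$ depending only on $\gamma$.
\end{proposition}

\begin{proof}
The first inequality follows from Theorem \ref{dev} with $\alpha=\nu$ and $m=n$.

Put $D_m=1+2me_m$. We claim that the vectors $\delta_x/D_m$ satisfy (W$_m$). Take $x_1,\dots,x_j$ with $j\le m$ even. Put $t_i=1/2$ for $i\ge2$ and $t_1=1/2+m-j/2$. Applying the definition of $e_m$ to $\nu=\frac1m\sum t_i\delta_{x_i}$, we find integers $k_i$ with $\|\sum(k_i-t_i)\delta_{x_i}\|\le me_m$. The coefficients $c_i=2(k_i-t_i)$ are odd integers, so $|c_i|\ge1$. If $j$ is odd, give the last point the coefficient $1$ and treat the others as before. This proves the claim.

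Now take at most $n$ points, work in the span of their Dirac masses modulo the kernel of $\|\cdot\|$, and let $p=(1/2,\dots,1/2)$. Put $s_j=8^{-j}n$ and $m_j=\lceil s_j\rceil$. For each $j$ with $s_j>1$, apply Lemma \ref{reduce} with $s=s_j$, $m=m_j$ and $t=K_2$, after dividing the norm by $\min(D_{m_j},D_n)$. Finish with Lemma \ref{end}. If $x$ is in the support of the resulting law, then $2(x-p)$ is a choice of signs. Therefore
$$\Delta_n\le4+2K_2\sum_{j:\,s_j>1}\min(D_{m_j},D_n).$$
Both remaining assertions follow.
\end{proof}

\begin{remark}
The classical halving argument \cite{LSV,Mat} bounds $e_n$ by a multiple of $\sum_{j\ge0}\rho_{2^jn}$. Proposition \ref{radius} shows that the first term suffices. In the same way it removes the sum over scales from the approximate Carath\'eodory bound of Reis and Rothvoss \cite[Theorem 2]{RR}: in their notation, $\mathrm{ac}_k(P,Q)\le3K\,\mathrm{vb}_k(P,Q)/k$. To see this, take $E=P$ and $M=\mathrm{vb}_1(P,Q)$. Let $\F$ consist of $1$ and a countable dense set of linear forms in $Q^\circ/M$. Pairing the points gives $\Delta_k\le1+2\,\mathrm{vb}_k(P,Q)/M$.
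\end{remark}

\subsection{\bf The Kolmogorov distance.}

Let $E=[0,1]$ and $\F=\{\one_{[0,u]}:u\in\mathbb Q\cap[0,1]\}$, and let $\lambda$ be Lebesgue measure. Alternating the signs along the ordered points gives $\Delta_m=1$, so $\rho_m=1/m$. The following small deviation estimate is classical.

\begin{lemma}\label{KS}
There is $c>0$ such that $\lambda^{\otimes n}(\|L_n-\lambda\|\le L/n)\le e^{-cn/L^2}$ whenever $1\le L^2\le cn$.
\end{lemma}

\begin{proof}
Cut $[0,1]$ into $J=\lfloor n/(AL^2)\rfloor$ equal intervals, where $A$ is a large constant. If $c$ is small, then $J\ge4$. Reveal one by one the numbers of points in the first $\lfloor J/2\rfloor$ intervals. As long as the constraint holds at the endpoints, at least $n/4$ points remain. The next number is then binomial, with variance at least $n/(8J)\ge AL^2/8$, and it must take one of at most $3L$ values. For $A$ large this has probability at most $1/2$. The total probability is thus at most $2^{-\lfloor J/2\rfloor}$.
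\end{proof}

Taking $L=Kn/m$ shows that the term $m^2/n$ in Theorem \ref{dev} has the right order in the whole range $K\sqrt{n/c}\le m\le n$. The next theorem shows that $m_n=o(n)$ cannot be weakened to $m_n\le c'n$ in Theorem \ref{main}, however small $c'$ is.

\begin{theorem}\label{iff}
Let $0<\ep_n\to0$. For the Kolmogorov distance, the convergence $\alpha^n_{C^{\ep_n},k}\to\alpha^{*\otimes k}$ in total variation holds for all $\alpha$, $C$ and $k$ as in Theorem \ref{main} if and only if $n\ep_n\to\infty$. Otherwise it fails for $k=1$, in an example where all the conditioning events have positive probability.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{main}. Suppose that $n\ep_n\le L$ along a subsequence, with $L\ge1$. Let $\alpha_t=t\delta_0+(1-t)\lambda$ and $C=\{\alpha_t:0\le t\le1\}$. Each $\alpha_t$ is its own $I$-projection on $C$. Let $a_{n,j}$ be the probability of $L_n\in C^{\ep_n}$ given that exactly $j$ points are different from $0$. For $0<t<1$ put
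$$g_n(t)=\frac1n\log\alpha_t^{\otimes n}(L_n\in C^{\ep_n})=\frac1n\log\sum_j\binom njt^{n-j}(1-t)^ja_{n,j}.$$
Since $a_{n,0}=1$, we have $\log t\le g_n(t)\le0$. Differentiation gives
$$g_n'(t)=\frac{\alpha_t^{\otimes n}(X_1=0\mid L_n\in C^{\ep_n})-t}{t(1-t)}.$$
Assume that the convergence holds for every $\alpha_t$ with $0<t<1$. Then $g_n'\to0$, boundedly on compact subsets of $(0,1)$, so $g_n(t)-g_n(1/2)\to0$. Letting $t\to1$ in $g_n(t)\ge\log t$, we obtain $g_n(1/2)\to0$.

On the other hand, suppose that $\|L_n-\alpha_s\|\le L/n$ for some $s$. Then $|j-n(1-s)|\le L$, and the number of points in $(0,u]$ differs from $ju$ by at most $3L$ for every $u$. By Lemma \ref{KS}, $a_{n,j}\le e^{-cj/(9L^2)}$ for $j\ge n/4$ and all large $n$ in the subsequence. Under $\alpha_{1/2}$, the event $j<n/4$ has probability at most $e^{-n/8}$. So $g_n(1/2)$ stays away from $0$ along the subsequence, a contradiction.
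\end{proof}

\section{\bf Examples.}\label{examples}

In this section $\ep_n\to0$ and $H(C\mid\alpha)<\infty$.

\subsection{\bf Distribution functions.}\label{boxes}

Let $E=\R^q$ with $q\ge2$. Let $\F$ consist of $1$ and the indicators of the orthants $\{x\le u\}$, $u\in\mathbb Q^q$. Every narrowly closed set is $\F$-closed. Nikolov \cite{Ni} proved that $\Delta_m\le A_q(\log2m)^{q-1/2}$, and this order is now known to be exact (see \cite{We}). So the Gibbs principle holds for every $\alpha$ and every narrowly closed convex $C$ as soon as
$$n\ep_n/(\log n)^{q-1/2}\to\infty.$$
By Roth's theorem (see \cite{Mat}), the conditioning event is negligible if $\alpha$ is uniform on the cube, $C=\{\alpha\}$ and $n\ep_n<c_q(\log n)^{(q-1)/2}$.

Smirnov and Vershynin showed that moving $O(m)$ points of a real sample reduces its Kolmogorov distance to $1/m$ \cite{SV1}. They obtained a version in $\R^q$ with a polylogarithmic loss \cite{SV2}. Theorem \ref{dev} gives such a statement for every class $\F$, when $\sqrt n\le m\le n$. Indeed, the law $Q=\alpha^{\otimes n}(\,\cdot\mid\|L_n-\alpha\|\le K\rho_m)$ satisfies $H(Q\mid\alpha^{\otimes n})\le2Km^2/n$. By Marton's inequality \cite{Mar}, it can be coupled with $\alpha^{\otimes n}$ so that on average at most $\sqrt{nH(Q\mid\alpha^{\otimes n})/2}\le\sqrt K\,m$ points differ. For orthants, the distance reached is $O_q((\log2m)^{q-1/2}/m)$.

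\subsection{\bf The Fortet--Mourier metric.}\label{FM}

Let $E$ be compact. Let $\F$ be a countable, uniformly dense subset of $\{\|f\|_\infty+\|f\|_{Lip}\le1\}$ that contains $1$. Then $\|\cdot\|$ is the Fortet--Mourier norm, and $\F$-closed means narrowly closed.

Suppose that $N(\eta)$ balls of radius $\eta$ cover $E$. Pair the points that lie in a common ball, and give opposite signs within each pair. This yields $\Delta_m\le2\eta m+N(\eta)$. Take $\eta=\ep_n/(4K)$ and $m_n=\lceil2KN(\eta)/\ep_n\rceil$. Theorem \ref{main} then applies as soon as
$$N\big(\ep_n/(4K)\big)=o(n\ep_n).$$
The condition in \cite[Proposition 4.6]{CG} requires $N(\ep_n/8)\log(1/\ep_n)$ to be smaller than $n\ep_n^2$.

On a compact connected Riemannian manifold of dimension $q$, any $m$ points can be paired, with at most one left over, at total length $O(m^{1-1/q})$. For $q=1$, pair consecutive points. For $q\ge2$, repeatedly remove a closest pair, which is at distance $O(j^{-1/q})$ when $j$ points remain. Hence $\rho_m=O(m^{-1/q})$, and the Gibbs principle holds whenever
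\begin{equation}\label{manifold}
n^{1/q}\ep_n\to\infty.
\end{equation}
The order is optimal, since every $n$-point measure is at distance at least $cn^{-1/q}$ from the normalized volume. For $q\ge3$ this range also follows from the usual rates for empirical measures. For $q=1$ and $q=2$ it goes below those rates, which for the volume are $n^{-1/2}$ and $\sqrt{(\log n)/n}$.

\subsection{\bf Schr\"odinger bridges.}

Let $M$ be a manifold as above, $E=C([0,1],M)$, and $\alpha=\mathcal W$ a Wiener measure. Let $C$ be the set of laws with marginals $\nu_0$ and $\nu_1$ at times $0$ and $1$. The $I$-projection $\mathcal W^*$ is the Schr\"odinger bridge. Let $\F$ consist of the functions $\omega\mapsto f(\omega(0))$ and $\omega\mapsto f(\omega(1))$, with $f$ in the class of Subsection \ref{FM}.

Given $m$ paths, pair them once according to their initial points and once according to their final points. The union of two pairings is a bipartite graph, so one choice of signs is opposite on all the pairs of both. Therefore $\rho_m=O(m^{-1/q})$ again.

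Condition on both empirical marginals being within Fortet--Mourier distance $\ep_n$ of $\nu_0$ and $\nu_1$. This event is $\{\|L_n-\mathcal W^*\|\le\ep_n\}$. By Theorem \ref{main}, under \eqref{manifold} the conditional law of any $k$ paths converges to $\mathcal W^{*\otimes k}$ in total variation. The only assumption is $H(C\mid\mathcal W)<\infty$. By contrast, \cite[Theorem 5.5]{CG} requires $\ep_n$ to dominate the fluctuations of the empirical marginals.

\end{document}
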